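\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\title{Double commutators and the complete reduction property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gifford conjectured that a weak* closed operator algebra with the complete reduction property is similar to a von Neumann algebra. We prove the uniform estimate predicted by the conjecture: if a separably acting algebra with projection constant $K$ is similar to a von Neumann algebra, then the similarity can be chosen with condition number at most $17K^4$. We also prove an infinitesimal form of the conjecture: for every von Neumann algebra $\M\subseteq\cl B(H)$, each completely bounded derivation from $\M$ into $\cl B(H)/\M$ is inner. The conjecture itself is left open.
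\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{s_intro}

Every invariant subspace of a selfadjoint operator algebra has an invariant complement, and this feature survives similarities. Gifford \cite{gif} conjectured that, for weak* closed algebras, a stable version of it characterises the algebras similar to von Neumann algebras, and he confirmed this for algebras with enough compact operators. For the norm closed counterpart of the problem, the abelian case was settled by Marcoux and Popov \cite{mp}, and a counterexample was found by Choi, Farah and Ozawa \cite{cfo}. We do not prove Gifford's conjecture here. We establish its quantitative part and its linearisation, with no restriction on the type of the algebra and no amenability assumption.

Let $\cl B(H)$ be the algebra of bounded operators on a Hilbert space $H$. A unital weak* closed algebra $\cl A\subseteq\cl B(H)$ has the \emph{complete reduction property} if every closed subspace of $H\otimes\ell^2$ invariant under $\cl A\otimes I$ is the range of an idempotent commuting with $\cl A\otimes I$. The idempotents can then be chosen with a common bound \cite{gif}; the least one, $\kappa(\cl A)$, is the \emph{projection constant} of $\cl A$. Set
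$${\rm sim}(\cl A)=\inf\{\|S\|\|S^{-1}\| : S\cl AS^{-1}\mbox{ is selfadjoint}\}.$$
Conjecture 2.2.8 of \cite{gif} asserts that ${\rm sim}(\cl A)$ is finite whenever $\kappa(\cl A)$ is. Applied to direct sums, it predicts that ${\rm sim}(\cl A)$ is bounded by a function of $\kappa(\cl A)$. In Section \ref{s_unif} we show that, if $H$ is separable and ${\rm sim}(\cl A)$ is finite, then
\begin{equation}\label{eq_main}
\kappa(\cl A)\leq {\rm sim}(\cl A)\leq 16\,\kappa(\cl A)^4.
\end{equation}

To describe the linearisation, let $\M\subseteq\cl B(H)$ be a von Neumann algebra. By a \emph{biderivation} for $\M$ we mean a bilinear map $\beta:\M\times\M'\to\cl B(H)$ which is a derivation in each variable and for which
$$\|\beta\|=\sup\left\{\|[\beta(x_{ij},y_{kl})]_{(i,k),(j,l)}\| : \|[x_{ij}]\|\leq1,\ \|[y_{kl}]\|\leq 1\right\}$$
is finite. It is \emph{inner} if it has the form
$$\partial T(x,y)=[[T,x],y]=[[T,y],x]$$
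for some $T\in\cl B(H)$; note that $\|\partial T\|\leq4\|T\|$. When $\M$ and $\M'$ are deformed as a pair of commuting algebras, the loss of selfadjointness is measured by the commutators $[a^*,b]$, whose first order term obeys the Leibniz rule in each variable. Conjugation by $e^{tT}$, with $T=T^*$, produces the term $-2\,\partial T(a^*,b)$. In Section \ref{s_bider} we show that every biderivation is inner.

This is equivalent to the innerness of all completely bounded derivations from $\M$ into $\cl B(H)/\M$. The known vanishing theorems for the second Hochschild cohomology of $\M$ \cite{ss,oh} cover only derivations that lift to linear maps into $\cl B(H)$, and no such lifting is assumed here. The closest earlier result is the recent solution of the Kadison--Kastler conjecture \cite{ok}, which compares two given von Neumann algebras. As in \cite{ok}, we use a two-sided random walk to obtain a Jordan homomorphism in the finite case, and we reach the general case through a crossed product.

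\smallskip

We now collect the facts used throughout. Inner products are linear in the first variable, and $\omega_{\zeta,\zeta'}(T)=(T\zeta,\zeta')$. Weak and strong limits of operators refer to the operator topologies. We refer to \cite{tak} for modular theory and crossed products. If $\partial T=0$ then $[T,\cdot]$ maps $\M$ into itself, and hence, by the Kadison--Sakai theorem,
\begin{equation}\label{eq_ker}
\ker\partial=\M+\M'.
\end{equation}

By Christensen's theorem \cite{c1,c2}, a completely bounded derivation $d$ from a von Neumann algebra on $H$ into $\cl B(H)$ equals $[X,\cdot]$ for some $X$ with $\|X\|\leq\frac12\|d\|_{\rm cb}$. Thus, if $\beta$ is a biderivation, each matrix $x$ over $\M$ has a \emph{lift} $X$, that is, a matrix over $\cl B(H)$ with
$$[X,y]=\beta(x,y),\ \ \ y\in\M',$$
entrywise, and we may take $\|X\|\leq\frac12\|\beta\|\|x\|$. The map $x\mapsto X+\M$ is a completely bounded derivation into $\cl B(H)/\M$. Conversely, such a derivation, of completely bounded norm $c$, defines by the same formula a biderivation of norm at most $2c$. Since lifts exist in both variables, $\beta$ is separately weak* continuous, and $\beta(x_\alpha,y_\alpha)\to\beta(x,y)$ weakly whenever the bounded nets $(x_\alpha)$ and $(y_\alpha)$ converge strong* to $x$ and $y$.

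An \emph{averaging over $\M$} is a map $T\mapsto\sum_i a_i^*Ta_i$, where the \emph{coefficients} $a_i\in\M$ are finitely many and $\sum_ia_i^*a_i=I$. The averagings over $\M$ form a convex semigroup, and they commute with the averagings over $\M'$.

Finally, we record a way of passing to standard form. Given a finite set $F=\{\zeta_1,\dots,\zeta_m\}\subseteq H$, let $\hat H=H\otimes\bb C^{m+1}\otimes\bb C^{m+1}$, $\hat\M=\M\otimes M_{m+1}\otimes I$ and
\begin{equation}\label{eq_corner}
\xi=\sum_{s=1}^m\zeta_s\otimes(e_s\otimes e_0+e_0\otimes e_s).
\end{equation}
We identify $H$ with $H\otimes e_0\otimes e_0$. Let $p\in\hat\M$ and $p'\in\hat\M'$ be the projections onto the closures of $\hat\M'\xi$ and $\hat\M\xi$, and let $H_F=pp'\hat H$. Restriction to $H_F$ identifies $p\hat\M p$ with a von Neumann algebra $\M_F$, and $p'\hat\M'p'$ with $\M_F'$. The vector $\xi$ is cyclic and separating for $\M_F$. Applying matrix units to $\xi$, we see that $F\subseteq\M_F\xi\cap\M_F'\xi$.

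\section{Validity of the uniform bound}\label{s_unif}

Suppose first that $\M$ has a cyclic and separating vector $\xi$, and set $\V=\M\xi\cap\M'\xi$. For $\theta\in\V$, write
$$\theta=l(\theta)\xi=r(\theta)\xi,\ \ \ l(\theta)\in\M,\ r(\theta)\in\M'.$$
The product $\theta\theta'=l(\theta)\theta'=r(\theta')\theta$ turns $\V$ into an algebra on which $l$ is multiplicative and $r$ is anti-multiplicative. For a finite family $\theta=(\theta_i)$ in $\V$, let
$$\nu(\theta)^2=\max\Big\{\Big\|\sum_il(\theta_i)^*l(\theta_i)\Big\|,\ \Big\|\sum_ir(\theta_i)^*r(\theta_i)\Big\|\Big\}.$$
We call the family \emph{balanced} if both sums are equal to $I$.

\begin{lemma}\label{l_bal}
Every finite subset of $\V$ lies in the span of a balanced family.
\end{lemma}
\begin{proof}
The modular conjugation $J$ preserves $\V$, and $r(J\theta)=Jl(\theta)J$. After enlarging and scaling the given set $\{\theta_i\}$, we may assume that it is $J$-invariant and that $D=\sum_il(\theta_i)^*l(\theta_i)\leq I$. Then $\sum_ir(\theta_i)^*r(\theta_i)=JDJ$. Let $\theta_0$ be the vector in the natural cone such that $(y\theta_0,\theta_0)=(y(I-D)\xi,\xi)$ for $y\in\M'$. Since $\|y\theta_0\|\leq\|y\xi\|$, we have $\theta_0=a\xi$ for some $a\in\M$, and $a^*a=I-D$. Moreover, $\theta_0=J\theta_0=JaJ\xi$. Adjoining $\theta_0$ therefore yields a balanced family.
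\end{proof}

A sesquilinear form $T$ on $\V$ will be called \emph{tame}, with constant $c$, if
$$\Big|\sum_iT(\theta_i,\theta_i')\Big|\leq c\,\nu(\theta)\nu(\theta')$$
for all finite families $\theta$ and $\theta'$. A bounded operator $T$ is tame with constant $\|T\|\|\xi\|^2$. A balanced family $(\theta_i)$ gives rise to averagings $\Phi$ and $\Psi$, with coefficients $l(\theta_i)$ and $r(\theta_i)$, respectively. They act on forms by $\Phi T(\zeta,\zeta')=\sum_iT(\theta_i\zeta,\theta_i\zeta')$ and $\Psi T(\zeta,\zeta')=\sum_iT(\zeta\theta_i,\zeta'\theta_i)$. Set
$$\Phi_n=\frac1n\sum_{k=0}^{n-1}\Phi^k\ \ \mbox{ and }\ \ \Psi_n=\frac1n\sum_{k=0}^{n-1}\Psi^k.$$
The next lemma is a quantitative form of double ergodicity; see \cite{kai} for groups, \cite{dp} for finite factors and \cite{lon} for a related result on infinite factors.

\begin{lemma}\label{l_erg}
Let $(\theta_i)$ be a balanced family, and let $\eta_i\in\V$ be such that $\sum_i\omega_{\eta_i,\theta_i}$ vanishes on $\M+\M'$. If $T$ is tame with constant $c$, then
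$$\Big|\sum_i(\Phi_n\Psi_nT)(\eta_i,\theta_i)\Big|\leq 2c\,\nu(\eta)\,n^{-1/2}.$$
\end{lemma}
\begin{proof}
For $y\in\M'$ we have $\big(y\sum_il(\theta_i)^*l(\eta_i)\xi,\xi\big)=\sum_i(y\eta_i,\theta_i)=0$. Together with the symmetric computation, this gives
\begin{equation}\label{eq_orth}
\sum_il(\theta_i)^*l(\eta_i)=0=\sum_ir(\theta_i)^*r(\eta_i).
\end{equation}
Fix $m\in\bb N$. For a word $w=(i_1,\dots,i_m)$, let $\theta_w=\theta_{i_1}\cdots\theta_{i_m}$, and let $\theta_w^k$ be the same product with its $k$-th factor replaced by $\eta_{i_k}$. The family $(\theta_w)_w$ is balanced, $\nu((\theta_w^k)_w)\leq\nu(\eta)$, and
$$\sum_i(\Phi^{k-1}\Psi^{m-k}T)(\eta_i,\theta_i)=\sum_wT(\theta_w^k,\theta_w).$$
Let $k\neq k'$. Summing successively over $i_1,i_2,\dots$ and using (\ref{eq_orth}), we obtain $\sum_wl(\theta_w^k)^*l(\theta_w^{k'})=0$. Summing over $i_m,i_{m-1},\dots$ gives the same identity for $r$. Hence, for every $E\subseteq\{1,\dots,m\}$,
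$$\Big|\sum_wT\Big(\sum_{k\in E}\theta_w^k,\theta_w\Big)\Big|\leq c\,|E|^{1/2}\nu(\eta).$$
When the terms of $n^2\Phi_n\Psi_n$ are grouped by total degree, we get $2n-1$ sums of this kind, each with $|E|\leq n$.
\end{proof}

We now drop the assumption that $\M$ is in standard form.

\begin{lemma}\label{l_erase}
Let $\rho_1,\dots,\rho_k$ be weak* continuous functionals on $\cl B(H)$ that vanish on $\M+\M'$, and let $\epsilon>0$. There exist averagings $\Phi$ over $\M$ and $\Psi$ over $\M'$ such that $\|\rho_j\circ\Phi\Psi\|<\epsilon$ for all $j$.
\end{lemma}
\begin{proof}
By (\ref{eq_ker}), the functionals $T\mapsto(\partial T(x,y)\zeta,\zeta')$ span a dense subspace of the preannihilator of $\M+\M'$. We may thus assume that each $\rho_j$ is a finite sum of vector functionals. Let $F$ be the set of all vectors involved, and use the notation following (\ref{eq_corner}). The same sums define functionals $\hat\rho_j$ on $\cl B(H_F)$ that vanish on $\M_F+\M_F'$. By Lemmas \ref{l_bal} and \ref{l_erg}, there are averagings $\hat\Phi$ and $\hat\Psi$, with coefficients $a_i\in p\hat\M p$ and $b_i\in p'\hat\M'p'$, such that $\|\hat\rho_j\circ\hat\Phi\hat\Psi\|<\epsilon$.

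Adjoin $I-p$ to the first family and $I-p'$ to the second; both annihilate $H_F$. Let $\Phi$ (resp. $\Psi$) have as coefficients all entries in the zeroth columns of the matrices $a_i$ (resp. $b_i$). Then $\rho_j(\Phi\Psi T)=\hat\rho_j(\hat\Phi\hat\Psi\hat T)$, where $\hat T$ is the compression of $T\otimes I\otimes I$ to $H_F$.
\end{proof}

Fix $K\geq1$. For positive operators $P$ and $Q$ and a von Neumann algebra $\N$, consider the problem of finding $m\in\N$ such that
\begin{equation}\label{eq_cut}
m^*Qm\leq K^2P\ \ \mbox{ and }\ \ (I-m)^*P(I-m)\leq K^2Q.
\end{equation}
Let $\cl C_\N(P)$ be the cone of all finite sums $\sum_ix_i^*Px_i$ with $x_i\in\N$. We say that a positive invertible operator $P$ is \emph{$\N$-good} if (\ref{eq_cut}) is solvable for every $Q\in\cl C_\N(P)$.

Solvability of (\ref{eq_cut}) passes to strong limits of bounded nets $(P_\alpha,Q_\alpha)$ in which the $P_\alpha$ are uniformly bounded below. Indeed, the solutions $m_\alpha$ are bounded by the second inequality. If $m_\alpha\to m$ weakly along a subnet, then $Q_\alpha^{1/2}m_\alpha\to Q^{1/2}m$ and $P_\alpha^{1/2}(I-m_\alpha)\to P^{1/2}(I-m)$ weakly, and the norm of $H$ is weakly lower semicontinuous.

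\begin{lemma}\label{l_good}
Let $P$ be positive and invertible, and let $\cl A=P^{1/2}\M P^{-1/2}$. If $\kappa(\cl A)\leq K$ then $P$ is both $\M$-good and $\M'$-good.
\end{lemma}
\begin{proof}
Let $\N$ be $\M$ or $\M'$, let $\cl B=P^{1/2}\N P^{-1/2}$ and $Q=\sum_{i=1}^nx_i^*Px_i$, and let $b$ be the column with entries $P^{1/2}x_iP^{-1/2}$. It suffices to find an idempotent in $M_{n+1}(\cl B)$, of norm at most $K$, whose range is the graph of $b$. For such an idempotent has the form
$$\left[\begin{matrix}m_0&c\\ bm_0&bc\end{matrix}\right],\ \ \mbox{ where }\ m_0+cb=I,$$
and then $m=P^{-1/2}m_0P^{1/2}$ satisfies (\ref{eq_cut}).

If $\cl B=\cl A'$, the graph is invariant under $\cl A\otimes I$, and the idempotent exists by assumption. Suppose that $\cl B=\cl A$, and let $e=\left[\begin{smallmatrix}I&0\\ b&0\end{smallmatrix}\right]$. We need to show that the distance from $e$ to the weak* closed space $eM_{n+1}(\cl A)(I-e)$ is at most $K$. This distance is the supremum of $|(e\zeta,\zeta')|$ over the unit vectors $\zeta,\zeta'\in H^{n+1}\otimes\ell^2$ for which $\omega_{\zeta,\zeta'}$ vanishes on that space. For such vectors, $e^*\zeta'$ is orthogonal to the closure $L$ of $M_{n+1}(\cl A)(I-e)\zeta$. By assumption, there is an idempotent $f$ onto $L$ that commutes with $M_{n+1}(\cl A)$ and satisfies $\|f\|\leq K$; hence also $\|I-f\|\leq K$. Since $f^*e^*\zeta'=0$ and $(I-f)(I-e)\zeta=0$, we have
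$$|(e\zeta,\zeta')|=|(e(I-f)\zeta,\zeta')|=|((I-f)\zeta,\zeta')|\leq K.\qedhere$$
\end{proof}

The use of graphs to improve an isomorphism, on which the next lemma rests, goes back to \cite{lt} and appears for modules in \cite{gif}.

\begin{lemma}\label{l_return}
Let $P$ be $\N$-good, and let $Q$ be an invertible weak limit of a bounded net in $\cl C_\N(P)$. For every $\Lambda>16K^4$ there exists $Q'\in\cl C_\N(Q)$ with $P\leq Q'\leq\Lambda P$.
\end{lemma}
\begin{proof}
By convexity, each element of $\cl C_\N(Q)$ is a strong limit of a bounded net in $\cl C_\N(P)$, and so (\ref{eq_cut}) is solvable for it. Suppose that $Q_0\in\cl C_\N(Q)$ and $P\leq Q_0\leq\lambda P$; a multiple of $Q$ has this property for some $\lambda$. Solve (\ref{eq_cut}) for the pair $(P,\lambda^{-1/2}Q_0)$, and set
$$Q_1=2m^*Q_0m+2K^2\lambda^{-1/2}Q_0\in\cl C_\N(Q).$$
Then
$$P\leq2m^*Pm+2(I-m)^*P(I-m)\leq Q_1\leq4K^2\lambda^{1/2}P.$$
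The claim follows because the iterates of $\lambda\mapsto4K^2\lambda^{1/2}$ converge to $16K^4$.
\end{proof}

\begin{theorem}\label{th_unif}
Let $H$ be separable and $\cl A\subseteq\cl B(H)$ be similar to a von Neumann algebra. Then (\ref{eq_main}) holds.
\end{theorem}
\begin{proof}
The first inequality follows by conjugating orthogonal projections. For the second, let $K=\kappa(\cl A)$, $\Lambda>16K^4$ and $\epsilon>0$. By polar decomposition, $\cl A=P^{1/2}\M P^{-1/2}$ for a von Neumann algebra $\M$ and a positive invertible operator $P$.

\medskip

\noindent{\it Step 1. }
Let $(\rho_j)$ be a dense sequence in the preannihilator of $\M+\M'$. Averagings over $\M$ and over $\M'$ preserve $\M+\M'$. By Lemma \ref{l_erase}, we can therefore choose inductively averagings $\Phi^{(k)}$ over $\M$ and $\Psi^{(k)}$ over $\M'$, each obtained from its predecessor by composition on the right with an averaging, so that $\|\rho_j\circ\Phi^{(k)}\Psi^{(k)}\|<1/k$ for $j\leq k$. It follows that
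$$\|\rho_j\circ\Phi^{(s)}\Psi^{(t)}\|<1/k\ \ \mbox{ whenever }\ j\leq k\leq\min\{s,t\}.$$
Let $Q$ be a weak cluster point of $(\Psi^{(t)}P)_t$, and $R$ a weak cluster point of $(\Phi^{(s)}Q)_s$. Then $\rho_j(R)=0$ for all $j$. By (\ref{eq_ker}), $\M+\M'$ is weak* closed, and so it contains $R$.

By Dixmier's approximation theorem, there are averagings $\Phi$ over $\M$ and $\Psi$ over $\M'$ for which $\Phi\Psi R$ is as close in norm to the centre of $\M$ as we wish. Replace $Q$ by $\Psi Q$ and $R$ by $\Phi\Psi R$. It is still the case that $Q$ is a weak limit of averages of $P$ over $\M'$, and that $R$ is a weak limit of averages of $Q$ over $\M$. In particular, $Q,R\geq\|P^{-1}\|^{-1}I$, and we may assume that $z\leq R\leq(1+\epsilon)z$ for some positive central element $z$.

\medskip

\noindent{\it Step 2. }
By Lemma \ref{l_good}, $P$ is $\M$-good and $\M'$-good. Applying an averaging over $\M'$ to (\ref{eq_cut}), we see that every average of $P$ over $\M'$ is $\M$-good. By convexity, $Q$ is a strong limit of such averages; hence $Q$ is $\M$-good. Two applications of Lemma \ref{l_return} give finite families $(u_i)\subseteq\M$ and $(v_j)\subseteq\M'$ with
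$$Q\leq\sum_iu_i^*Ru_i\leq\Lambda Q\ \ \mbox{ and }\ \ P\leq\sum_jv_j^*Qv_j\leq\Lambda P.$$
Set $h=z\sum_iu_i^*u_i\in\M$, $h'=\sum_jv_j^*v_j\in\M'$ and $W=hh'$. Then
$$(1+\epsilon)^{-1}P\leq W\leq\Lambda^2P.$$
Thus $h$ and $h'$ are invertible, and $W^{1/2}\M W^{-1/2}=\M$. The operator $S=W^{1/2}P^{-1/2}$ satisfies $S\cl AS^{-1}=\M$ and $\|S\|\|S^{-1}\|\leq(1+\epsilon)^{1/2}\Lambda$.
\end{proof}

\begin{remark}
{\rm The projection constant of a direct sum is the supremum of those of its summands. By Theorem \ref{th_unif}, Gifford's conjecture thus holds for every direct sum of separably acting algebras that are individually similar to von Neumann algebras.}
\end{remark}

\section{Innerness of biderivations}\label{s_bider}

In the next three lemmas, $\M$ has a cyclic and separating vector $\xi$, with modular objects $\Delta$ and $J$. For $T\in\cl B(H)$, write $\sigma_t(T)=\Delta^{it}T\Delta^{-it}$ and $j(T)=JT^*J$. Let $\cl T\subseteq\M$ and $\cl T'\subseteq\M'$ be the $*$-algebras of entire elements for $\sigma$. The space $\cl D=\cl T\xi=\cl T'\xi$ is dense in $H$ and contained in $\V$, and
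\begin{equation}\label{eq_half}
\sigma_{i/2}(l(\theta))=j(r(\theta)),\ \ \ \sigma_{i/2}(r(\theta)^*)=j(l(\theta)^*),\ \ \ \ \theta\in\cl D.
\end{equation}

If $T$ is a sesquilinear form on $\M\xi\times\M'\xi$, let $(Tz)(\zeta,\zeta')=T(z\zeta,\zeta')$ whenever $z$ leaves $\M\xi$ invariant, and $(zT)(\zeta,\zeta')=T(\zeta,z^*\zeta')$ whenever $z^*$ leaves $\M'\xi$ invariant. The form $\partial T(a,b)$ is then defined for $a\in l(\V)^*$ and $b\in r(\V)$. We say that $T$ \emph{implements} a biderivation $\gamma$ if $\partial T(a,b)=\gamma(a,b)$ for all such $a$ and $b$.

\begin{lemma}\label{l_impl}
If a biderivation $\gamma$ is implemented by a form $T$ that is tame on $\V$, then $\gamma=\partial S$ for some $S\in\cl B(H)$ with $\|S\|\leq2\|\gamma\|$.
\end{lemma}
\begin{proof}
Fix a balanced family and $n\in\bb N$. Let $a_i\in l(\V)$ and $b_i\in r(\V)$ be the coefficients of $\Phi_n$ and $\Psi_n$. Since $T-\Phi_nT=\sum_i[T,a_i^*]a_i$, we have
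$$[T-\Phi_nT,b]=\sum_i\gamma(a_i^*,b)a_i,\ \ \ b\in r(\V).$$
The right hand side defines a derivation on $\M'$ of completely bounded norm at most $\|\gamma\|$. It thus equals $[S',b]$, where $\|S'\|\leq\frac12\|\gamma\|$. Hence $T'=\Phi_nT$ implements $\gamma'=\gamma-\partial S'$, and $\|\gamma'\|\leq3\|\gamma\|$. Similarly, $T'-\Psi_nT'=-\sum_ib_i^*[T',b_i]$, and so
$$[T'-\Psi_nT',a]=-\sum_ib_i^*\gamma'(a,b_i)=[S'',a],\ \ \ a\in l(\V)^*,$$
where $\|S''\|\leq\frac32\|\gamma\|$. Therefore $\Phi_n\Psi_nT$ implements $\gamma-\partial S_n$, where $S_n=S'+S''$ has norm at most $2\|\gamma\|$.

Let $x\in\cl T$, $y\in\cl T'$ and $\zeta,\zeta'\in\cl D$. The functional $Z\mapsto(\partial Z(x,y)\zeta,\zeta')$ vanishes on $\M+\M'$ and is a sum of four vector functionals with vectors in $\cl D$. Given finitely many such quadruples, choose the balanced family so that its span contains all of these vectors. Lemma \ref{l_erg} shows that, for each of the quadruples,
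$$((\gamma-\partial S_n)(x,y)\zeta,\zeta')=\partial(\Phi_n\Psi_nT)(x,y)(\zeta,\zeta')\longrightarrow0.$$
By weak compactness, there exists $S$ with $\|S\|\leq2\|\gamma\|$ such that $\gamma=\partial S$ on $\cl T\times\cl T'$. Separate weak* continuity completes the proof.
\end{proof}

Lemma \ref{l_impl} applies, in particular, when $T$ is bounded. It follows that a pointwise weak limit of a bounded net of inner biderivations is inner.

\begin{lemma}\label{l_trace}
If $\xi$ is a trace vector then every biderivation $\beta$ is inner.
\end{lemma}
\begin{proof}
View $H$ as the bimodule $L^2(\M)$, and set $C(x,y)=\beta(x,r(y\xi))\xi$ for $x,y\in\M$. The two Leibniz rules give
\begin{equation}\label{eq_coc}
C(ax,y)-aC(x,y)=\beta(a,r(y\xi))x\xi=C(a,xy)-C(a,x)y.
\end{equation}
Hence $\cl X=\M\oplus H$ is a unital associative algebra under the product
$$(x,\zeta)(y,\zeta')=(xy,\ x\zeta'+\zeta y+C(x,y)),$$
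and $H$ is an ideal of $\cl X$ with square zero. By a \emph{section} we mean a map $x\mapsto(x,s(x))$, where $s:\M\to H$ is bounded and linear.

It suffices to find a multiplicative section. Indeed, we then have $C(x,y)=s(xy)-xs(y)-s(x)y$ and, by (\ref{eq_coc}), the form $T(x\xi,\zeta)=(s(x),\zeta)$ implements $\beta$. By the little Grothendieck inequality \cite{haa},
$$\sum_i\|s(x_i)\|^2\leq\|s\|^2\Big(\Big\|\sum_ix_i^*x_i\Big\|+\Big\|\sum_ix_ix_i^*\Big\|\Big)\leq2\|s\|^2\nu((x_i\xi)_i)^2.$$
Thus $T$ is tame, and Lemma \ref{l_impl} applies.

Let $q_0(x)=(x,0)$. For a unitary $g\in\M$, the element $q_0(g)$ is invertible and $q_0(g)q_0(g^*)=1+C(g,g^*)$. Let $\cl U$ be a finite selfadjoint set of unitaries in $\M$, and let $u_1,\dots,u_n$ be independent and uniformly distributed on $\cl U$. Write $g=u_1\cdots u_n=v_ku_kw_k$, where $v_k=u_1\cdots u_{k-1}$, and define a section by
$$q_n(x)=\frac1n\sum_{k=1}^n\bb E\left[q_0(v_k)^{-1}q_0(v_kxw_k)q_0(w_k^*)\right].$$
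Its second coordinate has norm at most $3\|C\|\|x\|$. The pair $(w_k^*,v_k^*)$ has the same distribution as $(v_{n+1-k},w_{n+1-k})$, and so
$$q_n(u^*)=\frac1n\sum_{k=1}^n\bb E\left[q_0(w_k^*)^{-1}q_0(w_k^*u^*v_k^*)q_0(v_k)\right].$$
The product $(u,\zeta)(u^*,\zeta')$ is an affine function of the pair $(\zeta,\zeta')$, so these two averages may be multiplied term by term. For $u\in\cl U$, we obtain $q_n(u)q_n(u^*)=1+z_n(u)$, where
$$z_n(u)=\frac{|\cl U|}n\sum_{k=1}^n\bb E\left[1_{\{u_k=u\}}\,v_k^*C(g,g^*)v_k\right].$$
If $u,u'\in\cl U$ and $\zeta\in H$, then
$$(z_n(u)-z_n(u'),\zeta)=|\cl U|\ \bb E\Big(C(g,g^*),\ \frac1n\sum_{k=1}^n\big(1_{\{u_k=u\}}-1_{\{u_k=u'\}}\big)v_k\zeta v_k^*\Big).$$
The terms of the last sum are martingale differences of norm at most $\|\zeta\|$. Hence $\|z_n(u)-z_n(u')\|\leq|\cl U|\|C\|n^{-1/2}$.

Taking pointwise weak cluster points, first in $n$ and then in $\cl U$, we find a section $q$ and a vector $z\in H$ such that $q(u)q(u^*)=1+z$ for all unitaries $u$. Computing $q(u)q(u^*)q(u)$ in two ways gives $uz=zu$. After replacing $q$ by $(1-z/2)q$, we may thus assume that $z=0$; then $q(I)=1$. Expanding $q(e^{ith})q(e^{-ith})=1$ to second order shows that $q(h^2)=q(h)^2$ for selfadjoint $h$. Thus $q$ is a Jordan homomorphism.

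Let $p\in\M$ be a projection, $e=q(p)$ and $f=1-e$. As $q$ preserves Jordan triple products, it maps $p\M p$ into $e\cl Xe$, $p^\perp\M p^\perp$ into $f\cl Xf$, and $p\M p^\perp$ into $e\cl Xf+f\cl Xe$. For $x\in p\M p^\perp$, set $\chi(x)=fq(x)e\in p^\perp Hp$. The Jordan identity gives
$$\chi(xb)=b\chi(x)\ \ \mbox{ and }\ \ x\chi(x')+x'\chi(x)=0$$
for $b\in p^\perp\M p^\perp$ and $x'\in p\M p^\perp$. Taking $x'=xb$, we get $xb\chi(x)=0$, that is, $x\M\chi(x)=\{0\}$. If $c$ is the central support of $x$, it follows that $\chi(x)=\chi(xcp^\perp)=c\chi(x)=0$. The same argument applies to $p^\perp\M p$. Hence $q$ maps each of the four corners of $\M$ into the corresponding corner of $\cl X$, and so $q(px)=q(p)q(x)$ for all $x\in\M$. Since the projections span a norm dense subspace, $q$ is multiplicative.
\end{proof}

For a biderivation $\beta$, define biderivations of the same norm by
$$(\sigma_t\beta)(x,y)=\sigma_t\big(\beta(\sigma_{-t}(x),\sigma_{-t}(y))\big),\ \ \ \ (j\beta)(x,y)=j\big(\beta(j(y),j(x))\big).$$
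These operations commute, and $j^2\beta=\beta$.

\begin{lemma}\label{l_mod}
For every biderivation $\beta$ there exists a biderivation $\bar\beta$ such that $\beta-\bar\beta$ is inner and $\sigma_t\bar\beta=\bar\beta$ for all $t\in\bb R$.
\end{lemma}
\begin{proof}
For $f\in L^1(\bb R)$, let $\beta_f=\int f(t)\,\sigma_t\beta\,dt$; the integrand is pointwise weakly continuous. Suppose that $\hat f\in C_c^\infty(\bb R)$, so that $f$ is entire and decreases rapidly on horizontal strips, and set $f_1(t)=f(t-i/2)$. Write $\gamma=\beta_f$, $\omega=\omega_{\xi,\xi}$ and
$$T(x\xi,y^*\xi)=\psi(x,y)=\omega(\gamma(x,y)),\ \ \ x\in\M,\ y\in\M'.$$
We will show that $T$ is tame and implements $-(\beta_f+j\beta_{f_1})$.

Let $a\in l(\V)^*$ and $b\in r(\V)$, and choose $d\in\M'$ and $c\in\M$ with $d^*\xi=a^*\xi$ and $c\xi=b\xi$. Then
$$\partial T(a,b)(x\xi,y^*\xi)=\psi(axc,y)-\psi(xc,dy)-\psi(ax,yb)+\psi(x,dyb).$$
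By the Leibniz rules,
\begin{align*}
\psi(axc,y)&=\omega\big(\gamma(a,y)xc+a\gamma(x,y)c+ax\gamma(c,y)\big),\\
\psi(xc,dy)&=\omega\big(\gamma(x,d)yc+d\gamma(x,y)c+x\gamma(c,d)y+xd\gamma(c,y)\big),\\
\psi(ax,yb)&=\omega\big(\gamma(a,y)bx+y\gamma(a,b)x+a\gamma(x,y)b+ay\gamma(x,b)\big),\\
\psi(x,dyb)&=\omega\big(\gamma(x,d)yb+d\gamma(x,y)b+dy\gamma(x,b)\big).
\end{align*}
Since $\omega(aZ)=\omega(dZ)$ and $\omega(Zc)=\omega(Zb)$ for every $Z\in\cl B(H)$, all but two terms cancel:
\begin{equation}\label{eq_two}
\partial T(a,b)(x\xi,y^*\xi)=-\omega(y\gamma(a,b)x)-\omega(x\gamma(c,d)y).
\end{equation}
Assume for the moment that $a,b,c,d,x$ and $y$ are entire. The function
$$G(w)=\omega\big(\sigma_{-w}(x)\,\beta(\sigma_{-w}(c),\sigma_{-w}(d))\,\sigma_{-w}(y)\big)$$
is entire and bounded on horizontal strips. By (\ref{eq_half}), for $t\in\bb R$,
$$G(t-i/2)=\big((\sigma_t\beta)(j(b),j(a))Jy^*\xi,Jx\xi\big)=\omega\big(y\,(j\sigma_t\beta)(a,b)\,x\big).$$
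Shifting the contour in $\int f(t)G(t)dt$, we obtain
\begin{equation}\label{eq_shift}
\omega(x\gamma(c,d)y)=\omega\big(y\,(j\beta_{f_1})(a,b)\,x\big).
\end{equation}
Smoothing along $\sigma$ by Gaussian kernels produces bounded sequences of entire elements that converge strong*, and it preserves the relations $d^*\xi=a^*\xi$ and $c\xi=b\xi$. Hence (\ref{eq_shift}) holds in general. By (\ref{eq_two}), $T$ implements $-(\beta_f+j\beta_{f_1})$.

To see that $T$ is tame, note that the bilinear form $\omega\circ\beta$ is jointly completely bounded. By the theorem of Haagerup and Musat \cite{hm}, it is a sum $\phi_1+\phi_2$ of bilinear forms which satisfy, for some constant $c_0$ and all finite families,
\begin{align*}
\Big|\sum_i\phi_1(x_i,y_i)\Big|^2&\leq c_0^2\,\Big\|\sum_ix_i^*x_i\Big\|\Big\|\sum_iy_iy_i^*\Big\|,\\
\Big|\sum_i\phi_2(x_i,y_i)\Big|^2&\leq c_0^2\,\Big\|\sum_ix_ix_i^*\Big\|\Big\|\sum_iy_i^*y_i\Big\|.
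\end{align*}
Let $\theta,\theta'\in\cl D$. Shifting the contour in the term involving $\phi_2$ and using (\ref{eq_half}), we have
\begin{align*}
T(\theta,\theta')={}&\int f(t)\,\phi_1\big(\sigma_{-t}(l(\theta)),\sigma_{-t}(r(\theta')^*)\big)dt\\
&+\int f_1(t)\,\phi_2\big(\sigma_{-t}j(r(\theta)),\sigma_{-t}j(l(\theta')^*)\big)dt.
\end{align*}
Since $j$ reverses products, the tameness inequality holds on $\cl D$ with constant $c_0(\|f\|_1+\|f_1\|_1)$. It extends to $\V$ by Gaussian smoothing, which does not increase $\nu$.

By Lemma \ref{l_impl}, $\beta_f+j\beta_{f_1}$ is inner. Applying this to $j\beta$ and $f_1$, and subtracting, we see that $\beta_g$ is inner for $g=f-f(\cdot-i)$. Here $\hat g(s)=(1-e^s)\hat f(s)$, so every $g$ with $\hat g\in C_c^\infty(\bb R\setminus\{0\})$ arises in this way. Such functions are dense in $\{g\in L^1(\bb R):\int g=0\}$. By the observation after Lemma \ref{l_impl}, $\beta_{g_\delta}-\beta_{g_L}$ is therefore inner, where $g_L=L^{-1}1_{[0,L]}$. Let $\delta\to0$, and take for $\bar\beta$ a pointwise weak cluster point of $\beta_{g_L}$ as $L\to\infty$. The same observation shows that $\beta-\bar\beta$ is inner.
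\end{proof}

\begin{theorem}\label{th_bider}
Let $\M\subseteq\cl B(H)$ be an arbitrary von Neumann algebra. For every biderivation $\beta$ there exists $T\in\cl B(H)$ such that $\beta=\partial T$ and $\|T\|\leq2\|\beta\|$. In particular, every completely bounded derivation from $\M$ into $\cl B(H)/\M$ is inner.
\end{theorem}
\begin{proof}
We treat three successively more general cases. In the first two there is a cyclic and separating vector, so the bound on $\|T\|$ will follow from Lemma \ref{l_impl}.

\medskip

\noindent{\it Step 1. }
Assume that $\xi$ is cyclic and separating for $\M$, and that $\M$ is generated by an increasing sequence $(\N_n)$ of finite von Neumann subalgebras, each the range of a conditional expectation $E_n$ preserving $\omega_{\xi,\xi}$. Let $e_n$ be the projection onto the closure of $\N_n\xi$. Then $e_n\in\N_n'$, $e_n\to I$ strongly, and $e_nxe_n=E_n(x)e_n$ for $x\in\M$.

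For $x\in\N_n$ with lift $X$, the class of $e_nXe_n$ modulo $\N_ne_n$ depends only on $x$. This defines a completely bounded derivation into $\cl B(e_nH)/\N_ne_n$, and hence a biderivation for $\N_ne_n$ of norm at most $\|\beta\|$. The algebra $\N_ne_n$ is finite and has a cyclic and separating vector, and so it has one that is tracial. By Lemmas \ref{l_trace} and \ref{l_impl}, there exists $T_n=e_nT_ne_n$ with $\|T_n\|\leq2\|\beta\|$ such that
$$e_nXe_n-[T_n,x]\in\N_ne_n,\ \ \ x\in\N_n.$$
For fixed $x\in\bigcup_k\N_k$ and large $n$, the left hand side equals $m_ne_n$, where $(m_n)$ is a bounded sequence in $\M$. If $T$ is a weak cluster point of $(T_n)$, it follows that $X-[T,x]\in\M$. Thus $\beta=\partial T$ on $(\bigcup_k\N_k)\times\M'$, and hence everywhere.

\medskip

\noindent{\it Step 2. }
Assume only that $\M$ has a cyclic and separating vector $\xi$. By Lemma \ref{l_mod}, we may suppose that $\sigma_t\beta=\beta$ for all $t$. Let $G$ be the discrete group of dyadic rationals, and let $\tilde\M=\M\rtimes_\sigma G$ act on $H\otimes\ell^2(G)$. It consists of the elements of $\M\bar\otimes\cl B(\ell^2(G))$ that commute with the unitaries $V_g$, $g\in G$, given by $(V_g\zeta)(h)=\Delta^{ig}\zeta(h+g)$. It contains $\pi(x)=\bigoplus_h\sigma_{-h}(x)$ for each $x\in\M$. Haagerup's reduction theorem \cite[Theorem 2.1]{hjx} states that $\tilde\M$, with the vector $\xi\otimes\delta_0$, satisfies the assumptions of Step 1.

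Extend $\beta$ entrywise to a biderivation for $\M\bar\otimes\cl B(\ell^2(G))$, whose commutant is $\M'\otimes I$. Let $x$ be a matrix over $\tilde\M$. Its lifts of norm at most $\frac12\|\beta\|\|x\|$ form a non-empty weak* compact convex set. This set is invariant under conjugation by each $V_g$ because $\sigma_g\beta=\beta$. By the Markov--Kakutani theorem, $x$ has such a lift $X$ that commutes with all $V_g$. Two invariant lifts differ by a matrix over $\tilde\M$, and so $x\mapsto X+\tilde\M$ is a completely bounded derivation on $\tilde\M$. By Step 1, there exists $\tilde T$ with $X-[\tilde T,x]\in\tilde\M$ for all $x\in\tilde\M$. In particular,
$$\beta(\pi(x),y\otimes I)=\partial\tilde T(\pi(x),y\otimes I),\ \ \ x\in\M,\ y\in\M'.$$
Compressing to $H\otimes\delta_0$, which reduces $\pi(x)$ and $y\otimes I$, we conclude that $\beta$ is inner.

\medskip

\noindent{\it Step 3. }
Let $\M$ be arbitrary and $F\subseteq H$ be finite, and use the notation following (\ref{eq_corner}). Extend $\beta$ entrywise to $\hat\M\times\hat\M'$, restrict it to $p\hat\M p\times p'\hat\M'p'$, and compress its values to $H_F$. Since $H_F$ reduces both algebras, this gives a biderivation for $\M_F$ of norm at most $\|\beta\|$. By Step 2, it is implemented by an operator of norm at most $2\|\beta\|$. Extend this operator by zero to $\hat H$, and let $T_F$ be its compression to $H$.

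Let $p_F\in\M$ and $p_F'\in\M'$ be the projections onto the closed spans of $\M'F$ and $\M F$. Then $p_F\otimes e_{00}\otimes I\leq p$ and $p_F'\otimes I\otimes e_{00}\leq p'$. It follows that
$$(\beta(x,y)\zeta,\zeta')=(\partial T_F(x,y)\zeta,\zeta')$$
whenever $x\in p_F\M p_F$, $y\in p_F'\M'p_F'$ and $\zeta,\zeta'\in F$. The nets $(p_F)$ and $(p_F')$ increase to $I$. By separate weak* continuity, any weak cluster point $T$ of $(T_F)$ satisfies $\beta=\partial T$.
\end{proof}

\begin{remark}
{\rm By the solution of Kadison's similarity problem \cite{os}, there is a universal constant $C$ such that $\|d\|_{\rm cb}\leq C\|d\|$ for every bounded derivation $d$ from a von Neumann algebra on $H$ into $\cl B(H)$. Applying this in each variable in turn, we see that Theorem \ref{th_bider} remains valid for bounded maps: every bounded derivation from $\M$ into $\cl B(H)/\M$ is inner. In the same way, (\ref{eq_ker}) and the spectral theorem give
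$${\rm dist}(T,\M+\M')\leq32\,C^2\sup\|p^\perp q^\perp Tpq\|,\ \ \ T\in\cl B(H),$$
where the supremum is over all projections $p\in\M$ and $q\in\M'$. Thus $\M+\M'$ is hyperreflexive, with a universal constant.}
\end{remark}

\begin{remark}
{\rm Theorem \ref{th_bider} is a first order statement. We do not claim that it yields Gifford's conjecture even when $\kappa(\cl A)$ is close to $1$. That would require a version of the theorem in which the underlying algebra is only approximately selfadjoint.}
\end{remark}

\end{document}
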